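\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\aK}{\mathcal{K}}
\newcommand{\Zinf}{\bZ/p^{\infty}}
\newcommand{\phat}{^{\wedge}_{p}}
\let\iso\cong
\let\sma\wedge
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title[The chromatic completion of $K(\bS)$]
{The chromatic completion of the algebraic $K$-theory of the sphere
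spectrum: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Mandell, and Yuan identified the fiber of the chromatic
completion map of $K(\bS)$ as a shifted Brown-Comenetz dual of $K(\bZ)$
and proved that Waldhausen's map
$K(\bS_{(p)})_{(p)}\to\holim K(L^f_n\bS)_{(p)}$ has a retraction.  We
give a short proof of both results, with one argument for all primes.
The retraction requires no duality theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Fix a prime $p$.  The chromatic localizations $L_nX$ of a spectrum $X$
form a tower, and the failure of the tower to recover $X$ is measured by
\[
F(X)=\Fib\bigl(X_{(p)}\to\holim_n L_nX\bigr).
\]
Hopkins and Ravenel proved that $F(X)$ is trivial for finite $X$.
Blumberg, Mandell, and Yuan~\cite{BMY} determined it for the algebraic
$K$-theory of the $p$-complete, integral, and $p$-local spheres.  The
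purpose of this paper is to give simpler proofs of their theorems, which
we now recall.  We write $I=I_{\Zinf}$ for $p$-local Brown-Comenetz
duality.

\begin{thm}\label{main:phat}
$F(K(\bS\phat))\simeq\Sigma^{-3}H\Zinf$.
\end{thm}

The central case is the integral one.

\begin{thm}\label{main:S}
$F(K(\bS))\simeq\Sigma^{-3}IK(\bZ)$.  Consequently, for $q>0$,
\[
\pi_{-q}\holim L_nK(\bS)\iso\Hom(K_{q-2}(\bZ),\Zinf).
\]
\end{thm}

\begin{thm}\label{main:ploc}
There is a fiber sequence
\[
F(K(\bS_{(p)}))\to\bigvee_{\ell\neq p}\Sigma^{-2}IK(\bF_\ell)
\to\Sigma^{-2}IK(\bZ)
\]
whose second map is dual, on the summand of the prime $\ell$, to the
reduction map $K(\bZ)\to K(\bF_\ell)$.
\end{thm}

Thus each of the three $K$-theory spectra is $p$-locally the connective
cover of its chromatic completion.

Waldhausen~\cite{Wald-Chrom} conjectured that $K(\bS_{(p)})$ is the
homotopy limit of the $K$-theories of the finite localizations
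$L^f_n\bS$.  The main application in~\cite{BMY} is the following part of
this conjecture.  Here $L^{p,f}_n$ is the variant of $L^f_n$ that does
not invert the primes other than $p$~\cite[\S2.2]{LMMT}.

\begin{thm}\label{main:split}
Each of the maps
\[
K(\bS)_{(p)}\to\holim K(L^{p,f}_n\bS)_{(p)},\qquad
K(\bS_{(p)})_{(p)}\to\holim K(L^f_n\bS)_{(p)}
\]
has a retraction.
\end{thm}

We localize at $p$ inside the limit; this implies the statement with the
localization outside.

The proof of Theorem~\ref{main:S} in~\cite{BMY} has two cases.  For odd
$p$ it rests on $K$-theoretic Tate-Poitou duality~\cite{BM-ktpd} and its
compatibility with an eigensplitting~\cite{BM-eigen}.  For $p=2$ it rests
on Rognes' calculation of the fiber of the cyclotomic
trace~\cite{Rognes2}, on B\"okstedt's model for $K(\bZ)$, and on a
calculation with Adams operations.  Theorem~\ref{main:ploc} requires in
addition an explicit reciprocity calculation and Cho's $2$-primary
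duality theorem~\cite{Cho}.  For Theorem~\ref{main:split}, a $p$-complete
map and a rational map are built separately and then shown to be
compatible.

We quote none of these results.  Section~\ref{sec:brauer} bounds
$F(K(\bS))$ and $F(K(\bS[1/\ell]))$ from above using only a statement
about Brauer groups.  The bound for $\bS[1/\ell]$ replaces the
reciprocity calculation (Section~\ref{sec:ploc}).  The bound for $\bS$
suffices for Theorem~\ref{main:split}: rather than construct a
retraction, we show that the map from the fiber is null, and the case of
$\bS_{(p)}$ then follows formally (Section~\ref{sec:split}, which can be
read directly after Section~\ref{sec:brauer}).  The duality that we need
is proved in Section~\ref{sec:duality} from the classical Artin-Verdier
theorem, without computing any differentials.  What remains of
Theorem~\ref{main:S} is the injectivity of one homomorphism, which we get
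from Minkowski's theorem (Section~\ref{sec:S}).

Several ideas come from the earlier work.  The reduction in
Section~\ref{sec:reduction} is that of~\cite{BMY,BMY1}, and the use
of~\cite{LMMT} for Theorem~\ref{main:split} is from~\cite{BMY}.  Comparing
the fiber of the trace with the fiber of $K(\bZ[1/p])\to K(\bQ_p)$, and
lifting Artin-Verdier duality through a pairing of descent filtrations,
are due to Blumberg and Mandell~\cite{BM-ktpd}.
Theorem~\ref{thm:duality}(i) is a form, for the field $\bQ$, of their
theorem and of Cho's.  Cho also uses Tate cohomology at the real place, by
way of Zink's completed \'etale site, and observes that Brauer classes
ramified there do not survive to $K$-theory.  We use a Tate spectrum in
place of the completed site.

\subsection*{Conventions}
From now on spectra are implicitly $p$-localized, except for the ring
spectra to which we apply $K$.  We write $K$ for connective $K$-theory and
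$TC$ for $p$-completed topological cyclic homology, and $\ell$ always
denotes a prime other than $p$.  A spectrum is \emph{$n$-connective} if
$\pi_q=0$ for $q<n$ and \emph{$n$-truncated} if $\pi_q=0$ for $q>n$.  We
write $X/p^\infty$ for the smash product of $X$ with the Moore spectrum of
$\Zinf$ and $X[p]$ for the fiber of $p\colon X\to X$.

Put $M^*=\Hom(M,\Zinf)$, so that $\pi_qIX=(\pi_{-q}X)^*$.  For a module $X$
over a ring spectrum $R$, a homomorphism $t\colon\pi_{-1}X\to\Zinf$ gives a
map $R\sma X\to X\to\Sigma^{-1}I\bS$.  We denote its adjoint by
\[
t^\sharp\colon X\to\Sigma^{-1}IR .
\]
This construction is natural in $R$ and $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to height one and proof of Theorem~\ref{main:phat}}
\label{sec:reduction}

Let $C_nX=\Fib(X\to L_nX)$, so that $F(X)=\holim C_nX$.  By the smash
product theorem~\cite[7.5.6]{Ravenel}, $C_nX\simeq C_n\bS\sma X$.  The
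functor $C_n$ takes torsion values and kills rational spectra.  It
therefore inverts $p$-adic equivalences, and we have
\begin{equation}\label{eq:D}
D(X):=\Sigma^2C_1X\simeq\Cof(X/p^\infty\to L_1X/p^\infty).
\end{equation}
Recall that $L_1X/p^\infty$ is trivial when $X/p^\infty$ is bounded above.
Mitchell~\cite{Mitchell} proved that $K(\bZ)$ is $K(n)$-acyclic for
$n\geq2$, so the tower $\{C_nX\}_{n\geq1}$ is constant for every
$K(\bZ)$-module $X$.

The next lemma is the Hopkins-Ravenel argument, as extended by
Barthel~\cite[3.8]{Barthel}.  We include it because we need the statement
about towers.

\begin{lem}\label{lem:HR}
If $X$ is bounded below and $BP\sma X$ is a free $BP$-module, then each
tower $\{\pi_qC_nX\}_n$ is pro-zero.
\end{lem}

\begin{proof}
Let $J=\Fib(\bS\to BP)$ and $X_s=J^{\sma s}\sma X$.  We use two facts
from~\cite[Ch.~8]{Ravenel}: the maps $C_{n+1}\bS\to C_n\bS$ are zero on
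$BP_*$, and $L_n\bS$ is $BP$-nilpotent, that is,
$J^{\sma s}\sma L_n\bS\to L_n\bS$ is null for large $s$.

As $BP\sma X_s$ is free, $C_{n+1}X_s\to C_nX_s$ is zero on $BP_*$, so its
image on $\pi_q$ lifts to $\pi_qC_nX_{s+1}$.  By induction, the image of
$\pi_qC_{n+s}X\to\pi_qC_nX$ lifts to $\pi_qC_nX_s$.  For large $s$ we have
$\pi_qX_s=0$, so that $\pi_qC_nX_s$ is a quotient of $\pi_{q+1}L_nX_s$, and
the map $L_nX_s\to L_nX$ is null.  The image is then zero.
\end{proof}

Let $P_R$ be the fiber of the cyclotomic trace $K(R)\to TC(R)$.  For a
commutative ring $R$, it is a $K(\bZ)$-module.  Recall that, for
connective $R$, $TC(R)$ depends only on
$R\phat$~\cite[Add.~6.2]{HM}, \cite[\S2]{BMY1}.

\begin{prop}\label{prop:reduction}
Let $S$ be a connective ring spectrum whose unit $\bS\to S$ is a $p$-adic
equivalence.  Then $F(K(S))\simeq\Sigma^{-2}D(P_{\pi_0S})$, and
$\lim^1_n\pi_qL_nK(S)=0$ for all $q$.
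\end{prop}

\begin{proof}
The map $P_S\to P_{\pi_0S}$ is a $p$-adic equivalence by the
Dundas-Goodwillie-McCarthy theorem~\cite{DGM}.  So $\{C_nP_S\}_{n\geq1}$ is
constant, with value $\Sigma^{-2}D(P_{\pi_0S})$.  By~\cite{BHM}, $TC(S)$ is
the $p$-completion of $\bS\vee\Sigma\bC P^\infty_{-1}$, to which
Lemma~\ref{lem:HR} applies.  Hence $\{C_nP_S\}\to\{C_nK(S)\}$ is a
pro-isomorphism on each homotopy group.  This gives the first statement.
Taking cofibers of the maps to $K(S)$ shows that $\{\pi_qL_nK(S)\}$ is
pro-constant, which gives the second.
\end{proof}

We need the following results of Hesselholt and Madsen~\cite{HM} for
$k=\bF_p$ or $\overline{\bF}_p$, with $\sigma$ the Frobenius of the Witt
ring $W(k)$.  (For the second, see also~\cite[Thm.~A]{CMM}.)
\begin{enumerate}
\item[(H1)] The trace $K(W(k))\phat\to TC(W(k))$ is a connective cover.
\item[(H2)] The fiber of $TC(W(k))\to TC(k)$ is $1$-connective.
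\item[(H3)] $TC(k)$ is naturally the fiber of $\sigma-1$ on $HW(k)$.
\end{enumerate}
In particular, the only negative homotopy group of
$TC(\bZ)\simeq TC(\bZ_p)$ is $\pi_{-1}\iso\bZ_p$.

\begin{proof}[Proof of Theorem~\ref{main:phat}]
By (H1), $P_{\bZ_p}/p^\infty\simeq\Sigma^{-2}H\Zinf$.  Thus
$L_1P_{\bZ_p}/p^\infty$ is trivial and
$D(P_{\bZ_p})\simeq\Sigma^{-1}H\Zinf$.  Apply
Proposition~\ref{prop:reduction}.
\end{proof}

Now let $R=\bZ$ or $\bZ[1/\ell]$.  By Quillen's localization theorem,
$K(R)\to K(R[1/p])$ and $K(\bZ_p)\to K(\bQ_p)$ have the same fiber
$K(\bF_p)\simeq H\bZ_{(p)}$.  Factoring the trace of $R$ through
$K(\bZ_p)$ therefore gives a fiber sequence of $K(\bZ)$-modules
\begin{equation}\label{eq:P}
\Fib\bigl(K(R[1/p])\to K(\bQ_p)\bigr)\to P_R\to P_{\bZ_p}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Brauer groups and a bound on the fiber}\label{sec:brauer}

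In this section we prove the following theorem.  By
Proposition~\ref{prop:reduction}, it implies that $F(K(\bS))$ is
$(-3)$-truncated.

\begin{thm}\label{thm:bound}
$D(X)$ is $(-1)$-truncated for $X=K(\bF_\ell)$, $K(\bZ[1/p])$, $P_\bZ$, and
$P_{\bZ[1/\ell]}$.
\end{thm}

We first review \'etale descent.  Write
\[
\aK(A)=L_1K(A)/p^\infty,\qquad\text{so that}\qquad
\aK[p](A)\simeq L_1K(A)/p.
\]
Let $A$ be $\bZ[1/N]$ with $p\mid N$, or one of the fields $\bF_\ell$,
$\bQ_p$, $W(\overline{\bF}_p)[1/p]$, $\bR$, $\bC$.  Thomason's
theorem~\cite{Thomason}, in the generality of~\cite[1.3, 1.11]{CM}, says
that $\aK$ and $\aK[p]$ are sheaves of spectra on the \'etale site of $A$,
and that each is the limit of its Postnikov tower.  By Gabber-Suslin
rigidity, their homotopy sheaves are $\Zinf(i)$ and $\bZ/p(i)$ in degree
$2i$, compatibly with products, and are zero in odd degrees.

For such a sheaf $E$, we write $E_{\geq j}(A)$ and $E_{\leq j}(A)$ for the
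sections of its covers and truncations, formed in sheaves.  These are
natural in $A$.  The spectrum $E_{\leq j}(A)$ is $j$-truncated and
$\holim_jE_{\geq j}(A)$ is trivial.  So the $E_{\geq2i}(A)$ form a complete
and exhaustive filtration of $E(A)$, whose $i$th graded piece has
$\pi_q=H^{2i-q}(A;\pi_{2i}E)$.

In low degrees we have
\[
\pi_0\aK_{\leq0}(A)=\Zinf,\qquad
\pi_{-1}\aK_{\leq0}(A)=H^1(A;\Zinf).
\]
We call the image of a class in $\pi_0\aK_{\leq0}(A)$ its \emph{rank}.
Writing $\mu=\Zinf(1)$, we have $\pi_1\aK_{\leq2}(A)=H^1(A;\mu)$, and the
subgroup of rank zero classes in $\pi_0\aK_{\leq2}(A)$ is $H^2(A;\mu)$.
The latter is the $p$-primary part of the Brauer group, and we denote it
by $\Br(A)$.

We use four more standard results.  Let $\Gamma=\Gal(\bC/\bR)$.
\begin{enumerate}
\item[(A1)] (Quillen-Lichtenbaum; \cite{RO}, \cite[1.1, 1.2, 6.3]{CM}.)  For
$A=\bZ[1/N]$, $\bQ_p$, or $\bF_\ell$, the map $K(A)\to L_1K(A)$ is an
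isomorphism on $\pi_q$ for $q\geq0$.
\item[(A2)] (Suslin~\cite{Suslin}.)  There is a $\Gamma$-equivariant
equivalence $\aK(\bC)\simeq KU/p^\infty$.  Since $KU^{h\Gamma}\simeq KO$
and $KU^{t\Gamma}\simeq*$~\cite[5.3.1, 6.3.3]{Rognes-Galois}, the Tate
spectrum $\aK(\bC)^{t\Gamma}$ is trivial and $\aK(\bR)\simeq KO/p^\infty$.
In particular, the rank is an isomorphism on $\pi_0\aK(\bR)$.
\item[(A3)] (Tate; \cite[I.4.10(c), II.2.9]{Milne}.)  With coefficients
$\Zinf(i)$, the map $H^s(\bZ[1/N])\to H^s(\bR)$ is an isomorphism for
$s\geq3$.
\item[(A4)] (Albert-Brauer-Hasse-Noether; \cite[II.2.1]{Milne}.)  The
sequence
\[
0\to\Br(\bZ[1/N])\to\Br(\bR)\oplus\bigoplus_{r\mid N}\Br(\bQ_r)\to\Zinf\to0
\]
is exact, where $r$ runs over primes, and each $\Br(\bQ_r)\to\Zinf$ is an
isomorphism.
\end{enumerate}

\begin{lem}\label{lem:brauer}
For $A=\bZ[1/N]$, $\bQ_p$, or $\bF_\ell$, the spectrum $D(K(A))$ is
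$0$-truncated and there is a natural injection $\pi_0D(K(A))\to\Br(A)$.
For $A=\bZ[1/N]$, its image maps to zero in $\Br(\bR)$.
\end{lem}

\begin{proof}
The first statement restates (A1).  The spectrum $K(A)/p^\infty$ is
connective, and the rank is an isomorphism on its $\pi_0$.
So~\eqref{eq:D} identifies $\pi_0D(K(A))$ with the rank zero subgroup of
$\pi_0\aK(A)$.  This maps to $\Br(A)\subset\pi_0\aK_{\leq2}(A)$, and the
last statement follows from (A2).

For injectivity we show that $\pi_0\aK_{\geq4}(A)=0$.  This is clear for
$\bQ_p$ and $\bF_\ell$, which have cohomological dimension at most $2$.
For $\bR$, consider the exact sequence
\[
H^1(\bR;\mu)\to\pi_0\aK_{\geq4}(\bR)\to\pi_0\aK(\bR)\to\pi_0\aK_{\leq2}(\bR).
\]
The first group is $\bR^\times\otimes\Zinf=0$ and the last map is injective
by (A2), so $\pi_0\aK_{\geq4}(\bR)=0$.  Finally, the fiber of
$\aK_{\geq4}(\bZ[1/N])\to\aK_{\geq4}(\bR)$ has a complete filtration
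indexed by $i\geq2$, whose $i$th graded piece is $(2i-3)$-connective by
(A3).  The fiber is thus $1$-connective, and
$\pi_0\aK_{\geq4}(\bZ[1/N])=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We have $\Br(\bF_\ell)=0$, and $\Br(\bZ[1/p])$ injects into $\Br(\bR)$ by
(A4).  The lemma then gives the first two cases.  For $R=\bZ$ or
$\bZ[1/\ell]$, (A4) shows that $\Br(R[1/p])$ injects into
$\Br(\bR)\oplus\Br(\bQ_p)$.  By the lemma,
$D(K(R[1/p]))\to D(K(\bQ_p))$ is a map of $0$-truncated spectra that is
injective on $\pi_0$, so its fiber is $(-1)$-truncated.  As
$D(P_{\bZ_p})\simeq\Sigma^{-1}H\Zinf$, the sequence~\eqref{eq:P} gives the
last two cases.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Duality in negative degrees}\label{sec:duality}

Let $\aK_c$ be the fiber of $\aK(\bZ[1/p])\to\aK(\bQ_p)$, a module over
$L_1K(\bZ[1/p])$.  This section proves the following theorem.

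\begin{thm}\label{thm:duality}\leavevmode
\begin{enumerate}
\item[(i)] There is a homomorphism $t\colon\pi_{-1}\aK_c\to\Zinf$ such that
$t^\sharp\colon\aK_c\to\Sigma^{-1}IK(\bZ[1/p])$ is an isomorphism on
$\pi_q$ for $q<0$.
\item[(ii)] The group $\pi_{-1}\aK(\bF_\ell)$ is isomorphic to $\Zinf$.  For
any such isomorphism $t$, the map
$t^\sharp\colon\aK(\bF_\ell)\to\Sigma^{-1}IK(\bF_\ell)$ is an isomorphism
on $\pi_q$ for $q<0$.
\end{enumerate}
\end{thm}

For any cover, truncation, or graded piece $E$ of $\aK$ or $\aK[p]$, put
\[
E_c=\Fib\bigl(E(\bZ[1/p])\to E(\bQ_p)\times E(\bC)^{t\Gamma}\bigr),
\]
where the map to the Tate spectrum goes through
$E(\bR)=E(\bC)^{h\Gamma}$.  By (A2), this agrees with the definition of
$\aK_c$ above.  The Tate term changes only the filtration.  The filtration
of $E_c$ by the $(E_{\geq2i})_c$ is still complete and exhaustive, since
the Tate construction commutes with the limit of a Postnikov tower and
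the colimit of a Whitehead tower~\cite[I.2.6]{NS}.  Its graded pieces now
compute the compactly supported cohomology $H^*_c$ of $\bZ[1/p]$, in the
sense of~\cite[II.2]{Milne}.

By (A3) and (A4), the connecting map $\Br(\bQ_p)\to H^3_c(\mu)$ is an
isomorphism.  The Artin-Verdier theorem~\cite[II.3.3]{Milne} states that
for all integers $s$ and $i$ the product
\begin{equation}\label{eq:AV}
H^s(\bZ[1/p];\bZ/p(i))\otimes H^{3-s}_c(\bZ/p(1-i))\to H^3_c(\mu)\iso\Zinf
\end{equation}
is a perfect pairing of finite groups.  The first of our two lemmas
produces $t$.

\begin{lem}\label{lem:trace}
The map $H^3_c(\mu)\to\pi_{-1}(\aK_{\leq2})_c$ is injective.
\end{lem}

\begin{proof}
Suppose that $b\in\Br(\bQ_p)\iso H^3_c(\mu)$ is in the kernel.  Then some
$x\in\pi_0\aK_{\leq2}(\bZ[1/p])$ maps to $b$ in $\pi_0\aK_{\leq2}(\bQ_p)$
and to zero in $\pi_0(\aK_{\leq2}(\bC)^{t\Gamma})$.  By the first condition
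$x$ has rank zero, so $x\in\Br(\bZ[1/p])$.  By the second, its restriction
$x_\bR\in\pi_0\aK_{\leq2}(\bR)$ is the norm of an element of
\[
\pi_0(\aK_{\leq2}(\bC)_{h\Gamma})\iso\pi_0(\aK(\bC)_{h\Gamma}).
\]
Hence $x_\bR$ lifts to a class in $\pi_0\aK(\bR)$, which has rank zero and
so vanishes by (A2).  Now (A4) gives $x=0$, and thus $b=0$.
\end{proof}

The second lemma is formal.  For a decreasing filtration $X^\bullet$
indexed by $\bZ$, write $X$ for its colimit and $\gr^iX=X^i/X^{i+1}$.  A
\emph{pairing} is a map $X^\bullet\sma Y^\bullet\to Z^\bullet$ out of the
Day convolution.

\begin{lem}\label{lem:filtered}
Suppose given a pairing with $X^\bullet$ and $Y^\bullet$ complete, an
integer $w$, and a homomorphism $t\colon\pi_{-1}(Z/Z^{w+1})\to\Zinf$.
Assume that $X$ and each $X/X^i$ have finite homotopy groups.  If the
induced maps $\gr^jY\to\Sigma^{-1}I\gr^{w-j}X$ are all equivalences, then
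so is $Y\to\Sigma^{-1}IX$.
\end{lem}

\begin{proof}
The homomorphism $t$ is a map from $Z^\bullet$ to the filtration that is
$\Sigma^{-1}I\bS$ in indices $\leq w$ and trivial above.  By adjunction we
get a map of filtrations
\[
Y^j\to\Sigma^{-1}I(X/X^{w+1-j}).
\]
The target is complete because $\colim_{i\to-\infty}X/X^i$ is trivial.  The
map is an equivalence on graded pieces, and so an equivalence for every
$j$.  Letting $j\to-\infty$ gives
$\pi_{-1-q}Y\iso\colim_i(\pi_q(X/X^i))^*$.  Since the groups
$\pi_q(X/X^i)$ are finite and $X^\bullet$ is complete, this colimit is the
Pontryagin dual of the profinite group $\pi_qX=\lim_i\pi_q(X/X^i)$.  That
group is finite, so its Pontryagin dual is $(\pi_qX)^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Evaluation $\bS/p\sma\aK[p]\to\aK$ and the action of $L_1K$ give a product
\[
\aK[p]\sma\aK[p]\simeq L_1K\sma\bS/p\sma\aK[p]\to\aK .
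\]
(No multiplication on $\bS/p$ is involved.)  It induces a pairing of
Whitehead towers, which on homotopy sheaves is the evident map
$\bZ/p(i)\otimes\bZ/p(j)\to\Zinf(i+j)$.

In case (i), put $A=\bZ[1/p]$, $w=1$, and
\[
X^i=\aK[p]_{\geq2i}(A),\qquad Y^i=(\aK[p]_{\geq2i})_c,\qquad
Z^i=(\aK_{\geq2i})_c.
\]
We get a pairing because restriction and
$(-)^{h\Gamma}\to(-)^{t\Gamma}$ are lax monoidal
transformations~\cite[I.3.1]{NS}.  By Lemma~\ref{lem:trace} and
injectivity of $\Zinf$, the isomorphism $H^3_c(\mu)\iso\Zinf$ extends to a
homomorphism $t$ on $\pi_{-1}(Z/Z^2)$.  We also write $t$ for its composite
with the map from $\pi_{-1}Z=\pi_{-1}\aK_c$.  The induced pairings of
graded pieces are~\eqref{eq:AV}, up to sign.

In case (ii), put $A=\bF_\ell$, $w=0$, $X^i=Y^i=\aK[p]_{\geq2i}(A)$, and
$Z^i=\aK_{\geq2i}(A)$.  Then
$\pi_{-1}Z=\pi_{-1}(Z/Z^1)=H^1(\bF_\ell;\Zinf)\iso\Zinf$.  The pairings of
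graded pieces are the perfect pairings between Frobenius invariants of
$\bZ/p(i)$ and Frobenius coinvariants of $\bZ/p(-i)$.

In both cases $\pi_q(X/X^i)$ is finite, since only finitely many graded
pieces contribute to it.  The groups $K_q(A)$ are finitely
generated~\cite{Quillen}, so $\pi_qX=\pi_q(L_1K(A)/p)$ is finite for $q>0$
by (A1), and then for all $q$ by Adams periodicity.
Lemma~\ref{lem:filtered} now says that the first map in
\[
t^\sharp\colon Z\to\Sigma^{-1}IL_1K(A)\to\Sigma^{-1}IK(A)
\]
becomes an equivalence after applying $[p]$.  The fiber of the second map
is $ID(K(A))$, which is $1$-connective by Theorem~\ref{thm:bound}.  So if
$\Phi$ is the fiber of $t^\sharp$, then $\Phi[p]$ is connective, and
$\pi_q\Phi$ has no element of order $p$ for $q<0$.  But $\pi_q\Phi$ is a
$p$-power torsion group, because the homotopy groups of $Z$ and, by
finite generation, of $IK(A)$ are.  Hence $\Phi$ is connective.
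\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main:S}}\label{sec:S}

Write $P=P_\bZ$.  As $L_1P_{\bZ_p}/p^\infty$ is trivial, \eqref{eq:P}
identifies $L_1P/p^\infty$ with $\aK_c$, and~\eqref{eq:D} becomes a cofiber
sequence of $K(\bZ)$-modules
\[
P/p^\infty\to\aK_c\to D(P).
\]
The following lemma, whose proof we postpone, describes the first map in
negative degrees.

\begin{lem}\label{lem:minkowski}
The only nonzero negative homotopy group of $P/p^\infty$ is
$\pi_{-2}\iso\Zinf$, and it injects into $\pi_{-2}\aK_c$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main:S}]
By the lemma, $\pi_qD(P)$ is the cokernel of
$\pi_q(P/p^\infty)\to\pi_q\aK_c$ for all $q<0$.  In particular
$\pi_{-1}D(P)=\pi_{-1}\aK_c$, so the homomorphism $t$ of
Theorem~\ref{thm:duality}(i) gives a commutative square
\[
\xymatrix{
\aK_c\ar[r]^-{t^\sharp}\ar[d]&\Sigma^{-1}IK(\bZ[1/p])\ar[d]\\
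D(P)\ar[r]_-{t^\sharp}&\Sigma^{-1}IK(\bZ).
}
\]
By Proposition~\ref{prop:reduction}, it suffices to show that the bottom
map is an equivalence.  Its source and target are $(-1)$-truncated, the
former by Theorem~\ref{thm:bound}.  For $j\geq0$,
Theorem~\ref{thm:duality} identifies the map on $\pi_{-1-j}$ with the map
\[
K_j(\bZ[1/p])^*\big/\pi_{-1-j}(P/p^\infty)\to K_j(\bZ)^*
\]
induced by restriction.  For $j\neq1$ we are dividing by zero, and
$K_j(\bZ)\to K_j(\bZ[1/p])$ is an isomorphism by the localization
sequence.  For $j=1$ we have
\[
K_1(\bZ[1/p])^*=(\{\pm1\}\times p^{\bZ})^*=K_1(\bZ)^*\oplus\Zinf,
\]
and we are dividing by a subgroup isomorphic to $\Zinf$.  Since
$K_1(\bZ)^*$ is finite, the only such subgroup is the second summand,
which is the kernel of restriction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minkowski}]
By (H2) and (H3), the unit identifies $\pi_0(TC(\bZ_p)/p^\infty)$ with
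$\Zinf$, so $\pi_0(K(\bZ)/p^\infty)$ maps onto it.  The only negative
homotopy group of $P/p^\infty$ is therefore
\[
\pi_{-2}(P/p^\infty)\iso\pi_{-1}(TC(\bZ_p)/p^\infty)\iso\Zinf.
\]

For $k=\bF_p$ or $\overline{\bF}_p$, (H1) and the localization sequence
give a natural map
\[
\theta\colon TC(W(k))/p^\infty\to L_1TC(W(k))/p^\infty
\simeq\aK(W(k)[1/p])\to\aK_{\leq0}(W(k)[1/p]).
\]
It preserves units and so is an isomorphism on $\pi_0$.  It assigns to
each $x\in\pi_{-1}(TC(\bZ_p)/p^\infty)$ a character
$\theta(x)\in H^1(\bQ_p;\Zinf)$.  Put $W=W(\overline{\bF}_p)$.  Since
$\sigma-1$ is surjective on $W$, (H2) and (H3) give
$\pi_{-1}(TC(W)/p^\infty)=0$.  Thus $\theta(x)$ vanishes over $W[1/p]$; in
other words, it is unramified.

We claim that $x\mapsto\theta(x)$ is injective.  Writing $E^{h\sigma}$ for
the fiber of $\sigma-1$ on $E$, we have a commutative square
\[
\xymatrix{
TC(\bZ_p)/p^\infty\ar[r]^-{\theta}\ar[d]&\aK_{\leq0}(\bQ_p)\ar[d]\\
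(TC(W)/p^\infty)^{h\sigma}\ar[r]_-{\theta}&\aK_{\leq0}(W[1/p])^{h\sigma}.
}
\]
We have $TC(\bF_p)\simeq TC(\overline{\bF}_p)^{h\sigma}$ by (H3), because
$H\bZ_p\simeq HW^{h\sigma}$.  So the left map is an isomorphism on
$\pi_{-1}$ by (H2).  The bottom map is injective on $\pi_{-1}$ by the
natural exact sequence
\[
0\to(\pi_0E)/(\sigma-1)\to\pi_{-1}E^{h\sigma}\to\pi_{-1}E,
\]
as $\theta$ is an isomorphism on $\pi_0$ and
$\pi_{-1}(TC(W)/p^\infty)=0$.  This proves the claim.

Finally, suppose that $x$ maps to zero in $\pi_{-2}\aK_c$.  Then its image
in $\pi_{-1}\aK(\bQ_p)$ comes from $\pi_{-1}\aK(\bZ[1/p])$, so $\theta(x)$
is the restriction of some $\chi\in H^1(\bZ[1/p];\Zinf)$.  The character
$\chi$ is unramified at $p$, hence at every finite prime, and so is
trivial by Minkowski's theorem.  Therefore $\theta(x)=0$ and $x=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main:ploc}}\label{sec:ploc}

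The rings $\bZ$, $\bZ[1/\ell]$, and $\bZ_{(p)}$ have the same $TC$.  Their
localization sequences therefore give compatible cofiber sequences of
$K(\bZ)$-modules
\begin{gather*}
D(K(\bF_\ell))\xrightarrow{g_\ell}D(P)\to D(P_{\bZ[1/\ell]}),\\
\bigvee_{\ell\neq p}D(K(\bF_\ell))\xrightarrow{(g_\ell)}D(P)\to
D(P_{\bZ_{(p)}}),
\end{gather*}
where $K(\bZ)$ acts on $K(\bF_\ell)$ through reduction.  By
Theorem~\ref{thm:bound}, $D(K(\bF_\ell))$ is the $(-1)$-truncation of the
spectrum $\aK(\bF_\ell)$.  So the source and target of $\pi_{-1}g_\ell$ are
both isomorphic to $\Zinf$, the target by means of $t$.  The same theorem
gives $\pi_0D(P_{\bZ[1/\ell]})=0$.  Hence $\pi_{-1}g_\ell$ is injective, and
therefore bijective.

We may thus apply Theorem~\ref{thm:duality}(ii) to the isomorphism
$t_\ell=t\circ\pi_{-1}g_\ell$.  In the square
\[
\xymatrix{
D(K(\bF_\ell))\ar[r]^-{g_\ell}\ar[d]_{t_\ell^\sharp}&D(P)\ar[d]^{t^\sharp}\\
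\Sigma^{-1}IK(\bF_\ell)\ar[r]&\Sigma^{-1}IK(\bZ),
}
\]
with bottom map dual to reduction, the vertical maps are then
equivalences.  The square commutes because $g_\ell$ is $K(\bZ)$-linear.
Since $F(K(\bS_{(p)}))\simeq\Sigma^{-2}D(P_{\bZ_{(p)}})$, rotating and
desuspending the second cofiber sequence gives
Theorem~\ref{main:ploc}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main:split}}\label{sec:split}

This section does not use Sections~\ref{sec:duality}--\ref{sec:ploc}.  For
$n\geq1$ let
\[
G_n=\Fib\bigl(K(\bS)\to K(L^{p,f}_n\bS)\bigr),\qquad G=\holim G_n.
\]
The first map of Theorem~\ref{main:split} has a retraction exactly when
the map $g\colon G\to K(\bS)$ from its fiber is null.  We factor $g$
through a rational spectrum and then apply the following lemma.

\begin{lem}\label{lem:rational}
For a rational spectrum $V$, the map $[V,K(\bS)]\to[V,L_1K(\bZ[1/p])]$ is
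injective.
\end{lem}

\begin{proof}
We may assume that $V=\Sigma^{j-1}H\bQ$.  This is a Moore spectrum, so
there is a natural exact sequence
\[
0\to\Ext(\bQ,\pi_jX)\to[V,X]\to\Hom(\bQ,\pi_{j-1}X)\to0.
\]
The groups $K_*(\bS)$ are finitely generated
$\bZ_{(p)}$-modules~\cite{Dwyer}, so the $\Hom$ term vanishes for
$X=K(\bS)$.  By (A1), it remains to see that $\Ext(\bQ,-)$ takes
$K_j(\bS)\to K_j(\bZ[1/p])$ to an injection for $j\geq0$.  On finitely
generated $\bZ_{(p)}$-modules, this right exact functor is the tensor
product with the rational vector space $\Ext(\bQ,\bZ_{(p)})$.  The map in
question is rationally injective, since $K(\bS)\to K(\bZ)$ is a rational
equivalence~\cite{Wald-KT} and $K_j(\bZ)\to K_j(\bZ[1/p])$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:split}]
Land, Mathew, Meier, and Tamme~\cite[Thm.~A]{LMMT} prove that
$K(R)\to K(L^{p,f}_mR)$ is a $T(m)$-equivalence, and hence a
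$K(m)$-equivalence, for every ring spectrum $R$ and $m\geq1$.  Taking
$R=\bS$ and $R=L^{p,f}_n\bS$, we see that $G_n$ is $K(m)$-acyclic for
$1\leq m\leq n$.  So $L_nG_n$ is the rationalization of $G_n$, and
$V=\holim L_nG_n$ is rational.  Since each $G_n$ is $(-1)$-connective, $G$
and $V$ are $(-2)$-connective, and
$\pi_{-2}V=\lim^1\pi_{-1}L_nG_n$.

Write $F=F(K(\bS))$, which is $(-3)$-truncated by Theorem~\ref{thm:bound}.
We have a commutative diagram whose bottom row is a fiber sequence:
\[
\xymatrix{
&G\ar[r]\ar[d]_{g}&V\ar[d]^{v}\\
F\ar[r]&K(\bS)\ar[r]&\holim L_nK(\bS)\ar[r]&\Sigma F.
}
\]
On $\pi_{-2}$, the map $v$ factors through $\lim^1\pi_{-1}L_nK(\bS)$, which
is zero by Proposition~\ref{prop:reduction}.  As $V$ is $(-2)$-connective
and $\Sigma F$ is $(-2)$-truncated, the composite $V\to\Sigma F$ is
therefore null, and $v$ lifts to a map $v'\colon V\to K(\bS)$.  Since
$[G,F]=0$, the composite of $v'$ with $G\to V$ is $g$.

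The composite of $v'$ with $K(\bS)\to L_1K(\bZ[1/p])$ can be written as
\[
V\to L_1G_1\to L_1K(\bS)\to L_1K(L^{p,f}_1\bS)\to L_1K(\bZ[1/p]),
\]
using the ring map $L^{p,f}_1\bS\to L^{p,f}_0\bS=\bS[1/p]\to\bZ[1/p]$.  It is
null by the definition of $G_1$.  By Lemma~\ref{lem:rational}, $v'$ is
null, and so is $g$.  This proves the statement for $\bS$.

For $\bS_{(p)}$, observe that $\bS\to L^{p,f}_n\bS$ and
$\bS_{(p)}\to L^f_n\bS$ are finite localizations away from the same
category, that of $p$-torsion finite spectra of type greater than
$n$~\cite[\S2.2]{LMMT}.  The induced maps on nonconnective $K$-theory thus
have the same fiber.  Since $\bS$ and $\bS_{(p)}$ have no negative
$K$-groups~\cite[9.53]{BGT}, in both cases the fiber on connective
$K$-theory is the $(-1)$-connective cover of this common fiber.  Hence the
natural map
\[
G_n\to\Fib\bigl(K(\bS_{(p)})\to K(L^f_n\bS)\bigr)
\]
is an equivalence.  The fiber of $K(\bS_{(p)})\to\holim K(L^f_n\bS)$ is
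therefore $G$, and it maps to $K(\bS_{(p)})$ through the null map $g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
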